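\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{MAIN THEOREM}
\numberwithin{equation}{section}

\begin{document}

\title{Broken geodesics, a penalized energy and the Ambrose conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{Ambrose conjecture}, which was recently
settled by Lytchak and Petrunin. We minimize energy plus a penalty over broken
geodesics with a fixed number of edges, and show by moving one vertex that the
minimizer has no corners. We then deduce that every complete manifold is
strongly sutured in the sense of Angulo.
\end{abstract}

\maketitle

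\section{Introduction}

Throughout, $M_1$ and $M_2$ are smooth, connected, complete Riemannian
$n$-manifolds with curvature tensors $R_1,R_2$ and base points $p_1,p_2$, and
$L:T_{p_1}M_1\to T_{p_2}M_2$ is a linear isometry. A vector $v\in T_{p_1}M_1$
determines two geodesics $\gamma_1(t)=\exp_{p_1}(tv)$ and
$\gamma_2(t)=\exp_{p_2}(tLv)$, $0\le t\le1$. We write $P_{\gamma_i}$ for parallel
transport along them.

\begin{dfn}
The two manifolds have \textbf{$L$-related curvature} if, for every $v$, the
linear isometry $P_{\gamma_2}\circ L\circ P_{\gamma_1}^{-1}$ pulls $R_2$ back to
$R_1$.
\end{dfn}

By a theorem of \'E.~Cartan, $L$ is then the differential of an isometry between
small balls (see \cite[Chapter 1]{CE}). W.~Ambrose \cite{Ambrose} obtained a
global isometry between simply connected manifolds by imposing the same condition
along all \emph{broken} geodesics, and asked whether unbroken ones suffice.

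\begin{conjecture}[\textsc{Ambrose Conjecture}]
If $M_1$ and $M_2$ are simply connected and have $L$-related curvature, then $L$
is the differential of an isometry $M_1\to M_2$.
\end{conjecture}

The analytic case goes back to Ambrose. Surfaces were treated by J.~Hebda
\cite{Hebda87,Hebda94} and J.~Itoh \cite{Itoh}, and a generic class of metrics by
Hebda \cite{Hebda10}. In 2015, P.~Angulo \cite{Angulo} introduced \emph{sutured}
manifolds and proved two main theorems: the conjecture is true when $M_1$ is
sutured, and a residual set of metrics on any $3$-manifold is strongly sutured.
The whole conjecture was first proved in December 2026, in a paper of A.~Lytchak
and A.~Petrunin \cite{LP}, who credit the solution to an AI system.

Our purpose is to give a simpler proof of it, in the following form.

\begin{maintheorem}\label{main:ambrose}
If $M_1$ is simply connected and the curvatures are $L$-related, there is a
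Riemannian covering $\varphi:M_1\to M_2$ with
$\varphi\circ\exp_{p_1}=\exp_{p_2}\circ L$. In particular, the Ambrose conjecture
is true.
\end{maintheorem}

This contains the first main theorem of \cite{Angulo}. The second one is contained
in the next statement, whose terms are recalled in section~\ref{sec:sutured}.

\begin{maintheorem}\label{main:sutured}
Every complete pointed Riemannian manifold, of any dimension, is strongly sutured.
\end{maintheorem}

The idea is as follows. Suppose that the curvatures disagree at the end of some
broken geodesic. Among broken geodesics with $N$ edges, minimize the energy plus a
smooth penalty that is large when the curvatures agree at the end. The penalty
rules out unbroken geodesics, so the minimizer has a first corner, of size $|w|>0$,
say. Moving that vertex changes the energy at rate $2N|w|$. It changes the penalty
at rate at most a constant times $|w|$, because this rate would be zero if the
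corner were straightened. For large $N$ the two rates cannot cancel.

The proof in \cite{LP} works by continuation, in the more general setting of
Ehresmann connections. It glues local solutions into a maximal leaf, takes a
geodesic of shortest lifetime in that leaf, and extends the leaf across the
missing endpoint. The extension uses a Hopf--Rinow argument in the incomplete leaf,
a nearest point construction of radial detours, and an area estimate for holonomy
on a specially shaped neighborhood. Here all these steps are replaced by one
minimization in finite dimensions and one derivative. The proof of Main
Theorem~\ref{main:ambrose} also makes no use of conjugate points or of the
structure of the cut locus, and it does not quote the theorems of Cartan and
Ambrose.

Several ingredients are borrowed. The space of rolling configurations is the
setting of \cite{LP}, and it was applied to Ambrose's theorem in \cite{CK}.
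Lemma~\ref{lem:variation} and subsection~\ref{sub:covering} are a version of the
classical proof of that theorem. Spaces of broken geodesics come from Morse theory
\cite[\S16]{Milnor}. Replacing an endpoint constraint by a smooth penalty is the
device behind the density of endpoints of normal geodesics in sub-Riemannian
geometry \cite{RT,Agrachev}, although no result of that theory is used. Our
contribution is the first corner argument of Proposition~\ref{prop:broken}.

The paper is organized as follows. Section~\ref{sec:notation} fixes notation, and
section~\ref{sec:rolling} contains two lemmas about rolling. The main theorems are
proved in sections~\ref{sec:proof} and~\ref{sec:sutured}.

\section{Notation}\label{sec:notation}

Let $Q$ be the manifold of all linear isometries $I:T_xM_1\to T_{\bar x}M_2$. We
call $x$ and $\bar x$ the \textbf{feet} of $I$. Thus $Q$ is a bundle over
$M_1\times M_2$ with compact fiber. Let $Q_x$ be the submanifold where the first
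foot is $x$. We fix any Riemannian metric on $Q$ in order to measure differentials.

For $I\in Q_x$ and $v\in T_xM_1$, put
\[
 \rho_v I=P_{\gamma_2}\circ I\circ P_{\gamma_1}^{-1},\qquad
 \gamma_1(t)=\exp_x(tv),\quad \gamma_2(t)=\exp_{\bar x}(tIv),\quad 0\le t\le 1 .
\]
This is the result of \textbf{rolling} $I$ along $\gamma_1$, and it is smooth in
$(I,v)$. The family $A(t)=\rho_{tv}I$ satisfies
\begin{equation}\label{eq:rolling}
 \gamma_2'=A\gamma_1',\qquad D_tA=0,
\end{equation}
where $D$ is induced by the two Levi-Civita connections. In particular, the two
feet travel the same length.

A \textbf{broken geodesic} is a concatenation of finitely many geodesic segments,
its \emph{edges}, which may be constant. A \textbf{corner} is a time at which the
velocity vector jumps. Rolling along the successive edges of a broken geodesic
$\gamma$ from $x$ to $y$ gives a smooth map $\rho_\gamma:Q_x\to Q_y$. This map is
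unchanged if edges are subdivided or affinely reparametrized. When $d(x,y)$ is less
than the injectivity radius at $x$, we write $[xy]$ for the minimizing segment,
$\rho_{xy}$ for $\rho_{[xy]}$, and $\log_xy$ for the shortest vector in
$\exp_x^{-1}(y)$.

Finally, consider the closed set
\[
 Z=\{I\in Q: I^*R_2=R_1\}.
\]
The curvatures are $L$-related exactly when
\begin{equation}\label{eq:hyp}
 \rho_vL\in Z\quad\text{for all }v\in T_{p_1}M_1 .
\end{equation}

\section{Rolling along broken geodesics}\label{sec:rolling}

A \emph{smooth family} of broken geodesics $\gamma_s:[0,1]\to M_1$ is one that has
a common partition into edges and is smooth in $(s,t)$ on each interval of the
partition.

\begin{lem}\label{lem:variation}
Let $\gamma_s$ be a smooth family of broken geodesics, all from $x$ to $z$. If
$I\in Q_x$ stays in $Z$ while it is rolled along $\gamma_0$, then
$\frac{d}{ds}\big|_{s=0}\,\rho_{\gamma_s}I=0$.
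\end{lem}

\begin{proof}
Let $A(s,t)$ be the result of rolling $I$ along $\gamma_s|_{[0,t]}$, and let
$c(s,t)=\gamma_s(t)$ and $\bar c(s,t)$ be its feet. Put
\[
 \sigma=\partial_s\bar c-A\,\partial_sc,\qquad \tau=D_sA .
\]
Both vanish at $t=0$. They involve only derivatives in $s$, so they are continuous
in $t$. On each edge, \eqref{eq:rolling} gives
\begin{align*}
 D_t\sigma&=D_s(A\,\partial_tc)-A\,D_s\partial_tc=\tau\,\partial_tc,\\
 D_t\tau&=(D_tD_s-D_sD_t)A
   =R_2(\partial_t\bar c,\partial_s\bar c)\,A-A\,R_1(\partial_tc,\partial_sc).
\end{align*}
For $s=0$ we have $A\in Z$, so the last expression equals
$R_2(\partial_t\bar c,\sigma)A$. Thus $(\sigma,\tau)$ solves a homogeneous linear
differential equation along $s=0$, and vanishes there. At $(s,t)=(0,1)$ we also
have $\partial_sc=0$. Hence $\partial_sc$, $\partial_s\bar c$ and $D_sA$ all vanish
at that point, which is the claim.
\end{proof}

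\begin{lem}\label{lem:short}
For every compact $K\subset Q$ there are $\delta,C>0$ with the following property.
Let $I\in K\cap Q_x$, $d(x,y)\le\delta$ and $d(y,z)\le\delta$. Then the injectivity
radius exceeds $\delta$ at $x$, $y$ and $z$, and:
\begin{enumerate}
 \item The differential of $\rho_{xy}:Q_x\to Q_y$ at $I$ has norm at most
 $1+C\,d(x,y)$.
 \item If $\rho_{tu}I\in Z$ for $u=\log_xy$ and all $t\in[0,2]$, then
 \[
  \|\partial_y(\rho_{yz}\rho_{xy}I)\|\le C\,|\log_yx+\log_yz| .
 \]
 Here $\partial_y$ is the differential in $y$, with $I$ and $z$ fixed.
\end{enumerate}
\end{lem}

\begin{proof}
The points within distance $2$ of the first feet of $K$ form a compact set. Take
$\delta\in(0,1)$ smaller than the injectivity radius at all of them. The triples
$(I,y,z)$ in the statement then form a compact set, near which $\rho_{xy}I$ and
$\rho_{yz}\rho_{xy}I$ are smooth functions of $(I,y,z)$. The two norms to be
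estimated are therefore Lipschitz functions on this set.

The first norm is $1$ when $y=x$, which gives (1).

For (2), let $z_0=\exp_y(-\log_yx)$. The edges $[xy]$ and $[yz_0]$ together form
the geodesic $\exp_x(tu)$, $0\le t\le2$, along which $I$ stays in $Z$. By
Lemma~\ref{lem:variation}, applied to the variations that move only $y$, the second
norm vanishes at $(I,y,z_0)$. At $(I,y,z)$ it is thus at most a constant times
$d(z,z_0)$. The maps $\exp_y$ are uniformly Lipschitz on the balls of radius
$\delta$, so $d(z,z_0)$ is at most a constant times $|\log_yz+\log_yx|$.
\end{proof}

\section{Proof of Main Theorem \ref{main:ambrose}}\label{sec:proof}

\subsection{The first corner}

\begin{prop}\label{prop:broken}
If the curvatures are $L$-related, then $\rho_\beta L\in Z$ for every broken
geodesic $\beta$ starting at $p_1$.
\end{prop}

\begin{proof}
Suppose that $\rho_\beta L\notin Z$. If $\beta$ has $m$ edges, parametrize it on
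$[0,1]$ so that each edge takes time $1/m$. Write
$E(\gamma)=\int_0^1|\gamma'|^2\,dt$ and fix $r>0$ with $E(\beta)<r^2$. Since $Z$ is
closed, there is a smooth function $f:Q\to[0,r^2]$ with
\[
 f(\rho_\beta L)=0,\qquad f=r^2\ \text{ on }Z .
\]
Let $K\subset Q$ be the compact set where the two feet are at distance at most $r$
from $p_1$ and $p_2$, respectively. Take $\delta$ and $C$ from
Lemma~\ref{lem:short}, put $B=e^{Cr}\max_K\|df\|$, and choose a multiple $N$ of $m$
such that
\begin{equation}\label{eq:N}
 r/\sqrt N\le\delta,\qquad 2N>BC .
\end{equation}

\medskip\noindent\textbf{The minimizer.}
Let $\Omega$ be the set of broken geodesics $\gamma:[0,1]\to M_1$ that start at
$p_1$ and have $N$ edges, each taking time $1/N$. The final point is free. Define
\[
 F(\gamma)=E(\gamma)+f(\rho_\gamma L),\qquad \gamma\in\Omega.
\]
Transporting the velocities of the edges back along $\gamma$ identifies $\Omega$
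with $(T_{p_1}M_1)^N$. In these coordinates $F$ is continuous and
$F\ge E=\frac1N\sum|v_j|^2$, so $F$ attains its minimum at some $\gamma$. As
$\beta\in\Omega$, we have $F(\gamma)\le F(\beta)<r^2$. This has two consequences.

First, $\rho_\gamma L\notin Z$. By \eqref{eq:hyp}, $\gamma$ must have a corner.

Second, the lengths $\ell_j$ of the edges satisfy $N\sum\ell_j^2=E(\gamma)<r^2$.
Hence $\ell_j<\delta$ for all $j$, and $\sum\ell_j<r$ by the Cauchy--Schwarz
inequality. In particular, $L$ stays in $K$ while it is rolled along $\gamma$, and
all edges are minimizing.

\medskip\noindent\textbf{Moving one vertex.}
Let $k/N$ be the first corner of $\gamma$, and let $x,y,z$ be the points of
$\gamma$ at times $(k-1)/N$, $k/N$, $(k+1)/N$. The velocity jumps at $k/N$ by $Nw$,
where
\[
 w=\log_yx+\log_yz\ne0 .
\]
Up to that time $\gamma(t)=\exp_{p_1}(tv)$ for some $v$. Rolling $L$ up to time
$(k-1)/N$ therefore gives $I=\rho_{(k-1)v/N}L\in Q_x$. With $u=\log_xy$,
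\eqref{eq:hyp} yields
\[
 \rho_{tu}I=\rho_{(k-1+t)v/N}L\in Z\qquad\text{for all }t\ge0,
\]
so Lemma~\ref{lem:short}(2) applies to $(I,y,z)$.

Let $\eta=\gamma|_{[(k+1)/N,\,1]}$ be the rest of the curve, and put
$h=f\circ\rho_\eta:Q_z\to\mathbb R$. By the chain rule and
Lemma~\ref{lem:short}(1), at the point $\rho_{yz}\rho_{xy}I$ we have
\[
 \|dh\|\le\max_K\|df\|\cdot\prod_j(1+C\ell_j)\le B .
\]

Now move $y$, keeping it joined to $x$ and $z$ by minimizing edges and leaving the
other edges fixed. The curve remains in $\Omega$, and
\[
 F=\text{const}+N\big(d(x,y)^2+d(y,z)^2\big)+h(\rho_{yz}\rho_{xy}I).
\]
The gradient of $y\mapsto d(x,y)^2$ is $-2\log_yx$. So at the original position of
$y$ the middle term has gradient $-2Nw$, while $F$ has gradient zero. Therefore
\[
 2N|w|\le\|dh\|\,\|\partial_y(\rho_{yz}\rho_{xy}I)\|\le BC\,|w| .
\]
Since $w\neq0$, this contradicts \eqref{eq:N}.
\end{proof}

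\subsection{Construction of the covering}\label{sub:covering}

The conclusion of Proposition~\ref{prop:broken} is the hypothesis of Ambrose's
theorem. With Lemma~\ref{lem:variation} at hand, we can also finish directly.

\begin{proof}[Proof of Main Theorem \ref{main:ambrose}]
Any two broken geodesics from $p_1$ to a point $x$ belong to a smooth family of
broken geodesics from $p_1$ to $x$. Indeed, take a homotopy between them with fixed
ends, and a fine partition of $[0,1]$ that includes their corners. Approximate the
paths traced by the partition points by smooth paths with the same ends, and join
consecutive points by minimizing segments.

By Proposition~\ref{prop:broken}, Lemma~\ref{lem:variation} applies at every
parameter of this family. Hence $I_x=\rho_\gamma L$ is the same for all broken
geodesics $\gamma$ from $p_1$ to $x$, and $I_{p_1}=L$. Let $\varphi(x)$ be the
second foot of $I_x$. Adding one more edge to $\gamma$ shows that
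\[
 \varphi(\exp_xv)=\exp_{\varphi(x)}(I_xv)\qquad\text{for all }v\in T_xM_1 .
\]
So $\varphi$ is smooth, $d_x\varphi=I_x$, and
$\varphi\circ\exp_{p_1}=\exp_{p_2}\circ L$. A local isometry from a complete
manifold to a connected one is a covering map. Thus $\varphi$ is a Riemannian
covering, and it is an isometry if $M_2$ is simply connected.
\end{proof}

\section{Proof of Main Theorem \ref{main:sutured}}\label{sec:sutured}

We recall the terms of \cite[Definitions 1.4, 3.1, 3.3, 5.4, 5.5 and 5.7]{Angulo}.
Let $M_1$ and $M_2$ have $L$-related curvature. Neither is now assumed simply
connected. Put $e_1=\exp_{p_1}$ and $e_2=\exp_{p_2}\circ L$. Let $V_1$ be the set
of $v\in T_{p_1}M_1$ such that $e_1$ is nonsingular at $tv$ for all $t\in[0,1)$.

\begin{dfn}
A relatively open set $W\subset V_1$ is \textbf{unequivocal} if $e_1(W)$ is open
and $e_2|_W=\psi\circ e_1|_W$ for an isometry $\psi:e_1(W)\to e_2(W)$. A point
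$v\in V_1$ is \textbf{unequivocal} if $e_1(v)$ has a neighborhood base
$\{e_1(W_j)\}_{j\in\mathbb N}$ with every $W_j$ unequivocal.
\end{dfn}

\begin{dfn}
Two points of $V_1$ are \textbf{strongly linked} if they are the ends of an
absolutely continuous curve $Y:[0,1]\to V_1$ for which $c=e_1\circ Y$ is fully tree
formed. This means that, for some quotient map $q$ of $[0,1]$ with $q(0)=q(1)$, we
have $\int_a^b\theta(c')\,dt=0$ whenever $q(a)=q(b)$ and $\theta$ is a continuous
$1$-form along $c$ that factors through $q$.

The manifold $(M_1,p_1)$ is \textbf{strongly sutured} if every $v\in V_1$ is
strongly linked to an unequivocal point of norm at most $|v|$.
\end{dfn}

Definition 1.4 of \cite{Angulo} is worded for all tangent vectors, but linking is
defined there only within $V_1$, and it is on $V_1$ that the property is proved and
used. The notion of unequivocal point involves $(M_2,p_2,L)$. The proof below works
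for every choice of these data.

\begin{proof}[Proof of Main Theorem \ref{main:sutured}]
A constant curve strongly links each $v\in V_1$ to itself, so it suffices to show
that $v$ is unequivocal.

Let $\pi_1:(X,p)\to(M_1,p_1)$ be the universal Riemannian covering. Identify $T_pX$
with $T_{p_1}M_1$ and put $e=\exp_p$. The manifolds $X$ and $M_2$ have $L$-related
curvature, so Main Theorem~\ref{main:ambrose} gives a Riemannian covering
$\pi_2:X\to M_2$, and $\pi_i\circ e=e_i$ for $i=1,2$. (In the language of
\cite{Angulo}, $X$ is a \emph{synthesis} of $M_1$ and $M_2$.) The maps $e$ and
$e_1$ have the same singular points, and a minimizing geodesic has no interior
conjugate point. Hence $e(V_1)=X$.

Let $U_j$ be open balls around $e(v)$ with radii tending to zero, small enough that
both $\pi_i$ map them isometrically onto their images. The set
$W_j=V_1\cap e^{-1}(U_j)$ is open in $V_1$ and contains $v$. Since $e(W_j)=U_j$, we
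have $e_i(W_j)=\pi_i(U_j)$. So $W_j$ is unequivocal, with
$\psi=\pi_2\circ(\pi_1|_{U_j})^{-1}$, and the sets $e_1(W_j)$ form a neighborhood
base of $e_1(v)$.
\end{proof}

\section{Further questions}

The sets $W_j$ above need not be connected or shrink to $v$, and the definitions
require neither. This is why constant linking curves suffice once Main
Theorem~\ref{main:ambrose} is known. As an intermediate step,
\cite[Theorem 7.2]{Angulo} constructs explicit linking curves for generic metrics in
dimension $3$, ending at nonconjugate points or at cusps of a certain type. Our
argument bypasses that construction and does not reprove it. It would be interesting
to know which pairs of distinct points in a fiber of $e|_{V_1}$ are strongly linked
for an arbitrary metric.

\end{document}
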